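\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\eh}{{\mathrm{\acute{e}h}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\rd}{\mathrm{d}}
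\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Hodge--Tate decomposition for non-smooth spaces\\ via Kummer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Guo's Hodge--Tate decomposition for proper rigid spaces with arbitrary singularities. The degeneration comes from a splitting built out of Kummer classes. It needs no cotangent complexes, no lifts to $\mathrm{B_{dR}^+}/\xi^2$ and no hypercoverings.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Goals and main results}

The complex cohomology of a compact K\"ahler manifold $M$ is the direct sum of the groups $\rH^i(M,\Omega^j_M)$. For a singular proper complex variety, Deligne \cite{Del74} and Du Bois \cite{DB81} showed that differential forms still compute the graded pieces of the Hodge filtration, once $\Omega^j$ is replaced by a complex built from resolutions. This complex can also be obtained by sheafifying $\Omega^j$ in a topology where blowups give coverings \cite{Gei06,HJ14}.

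For the $p$-adic counterpart, fix a complete algebraically closed non-archimedean extension $K$ of $\Q_p$. Following Tate and Faltings, Scholze \cite[Theorem 3.20]{Sch13b} attached to each smooth proper rigid space $X$ over $K$ a spectral sequence
\begin{equation}\label{smoothss}
E_2^{i,j}=\rH^i(X,\Omega_X^j)(-j)\Longrightarrow \rH^{i+j}(X_\et,\Q_p)\otimes_{\Q_p}K.
\end{equation}
Bhatt, Morrow and Scholze \cite[Theorem 13.3]{BMS} proved that it always degenerates. Guo then removed the smoothness assumption. He introduced the $\eh$-topology on rigid spaces, with the sheaves $\Omega^j_\eh$ obtained by sheafifying differential forms, and proved the following theorem.

\begin{theorem}[{Guo \cite[Theorem 1.1.3]{Guo}}]\label{main}
Let $X$ be a proper rigid space of dimension $n$ over $K$. There is a spectral sequence
\[
E_2^{i,j}=\rH^i(X_\eh,\Omega^j_\eh)(-j)\Longrightarrow \rH^{i+j}(X_\et,\Q_p)\otimes_{\Q_p}K,
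\]
functorial in $X$, and Galois equivariant if $X$ is defined over a complete subfield of $K$. It has the following properties.
\begin{enumerate}[(i)]
\item Each $E_2^{i,j}$ has finite dimension over $K$, and is zero unless $0\le i,j\le n$.
\item It degenerates at $E_2$.
\item If $X$ is smooth, the natural maps $\rH^i(X,\Omega_X^j)\to\rH^i(X_\eh,\Omega^j_\eh)$ are isomorphisms, and they identify the spectral sequence with \eqref{smoothss}.
\end{enumerate}
\end{theorem}

Throughout, $K_0$ denotes a complete discretely valued subfield of $K$ with perfect residue field, and $\Aut(K/K_0)$ is the group of continuous automorphisms. Over such a field the decomposition is canonical.

\begin{theorem}[{Guo \cite[Section 9]{Guo}}]\label{main2}
For a proper rigid space $X_0$ over $K_0$, there is an $\Aut(K/K_0)$-equivariant isomorphism, functorial in $X_0$,
\[
\rH^m(X_{0,K,\et},\Q_p)\otimes_{\Q_p}K\cong\bigoplus_{i+j=m}\rH^i(X_{0,\eh},\Omega^j_\eh)\otimes_{K_0}K(-j).
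\]
\end{theorem}

Our goal is a simpler proof of these two theorems. Apart from foundations, we quote resolution of singularities (Fact \ref{res}), Scholze's local computations and primitive comparison theorem (Facts \ref{local} and \ref{primitive}), and the Conrad--Gabber theorem for a single proper space (Fact \ref{CG}). We use no result of \cite{Guo}, and we do not assume that \eqref{smoothss} degenerates. The de Rham comparison and the local vanishing theorem of \cite{Guo} are separate results, which we do not revisit.

\subsection{Ideas of proof}

The hard part is (ii). Let $\nu$ be the projection from the $v$-site to the \'etale site. In \cite[Section 7]{Guo}, the complex $\tau^{\le1}R\nu_*\hO$ of a smooth space is identified with a shifted analytic cotangent complex, and is split by a lift to $\mathrm{B_{dR}^+}/\xi^2$. This is then extended to simplicial spaces. Truncated smooth hypercoverings of $X$ are lifted by constructing versal deformations of diagrams of formal schemes, and the error caused by truncation is estimated. We replace these steps by two observations.

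\emph{A splitting over $K_0$ passes to the fibres of a family.} On a smooth space $\cY$ over $K_0$, the lowest cohomology sheaf of $R\nu_*\hO(1)$ is $\Omega^1_\cY$, in degree one. So truncation gives a canonical map
\[
\Omega^1_\cY\longrightarrow R\nu_*\hO(1)[1],
\]
which sends $\dlog u$ to the Kummer class of $u$. Suppose that $\cY$ is smooth over a polydisc $B$, and let $Y$ be the fibre over a $K$-point. One obtains $\Omega^1_Y$ from $\Omega^1_\cY$ by killing the forms $\dlog u$ for units $u$ on $B$. Such a unit is constant on $Y$, so it has $p$-power roots there and its Kummer class vanishes. Hence the map factors through $\Omega^1_Y$, and its cup powers split $R\nu_*\hO$ on $Y$. The argument applies to any diagram of spaces $\cY$.

\emph{It is enough to spread out $X$ itself.} Up to adding components, $X$ is the fibre of a proper map $\cX\to B$ over a Zariski dense $K$-point. Every smooth $K_0$-space proper over $\cX$ is then smooth over $B$ along this fibre. So we can apply the splitting to the category of all such spaces and take a derived limit, which gives (ii).

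The same splitting shortens the proof of (iii). It exhibits Hodge cohomology as a direct summand of $v$-cohomology, so the blowup formula for the former follows from descent for the latter. In \cite{Guo} that formula is deduced from a theorem of Gros by derived completion.

\paragraph{Earlier work.}
The construction of the spectral sequence, Lemma \ref{MV} and the induction for (i) follow \cite{Guo}. The minimal counterexample argument for (iii) is due to Geisser \cite{Gei06} and was adapted to rigid spaces by Guo. Restricting from a family over $K_0$ is the strategy of \cite{BMS} in the smooth case. The passage from degree one to all degrees is that of Deligne--Illusie \cite{DI}, also used in \cite{Guo}. Lemma \ref{generic} is a special case of generic smoothness, due to Ducros \cite{Duc18} and Bhatt--Hansen \cite{BH22}; our direct proof uses their idea of testing at a Gauss point. Computing from a basis of smooth spaces is in the spirit of Beilinson \cite{Bei12}. Among later works, Heuer \cite{Heu23} recovers the smooth decomposition from a lift to $\mathrm{B_{dR}^+}/\xi^2$ as part of a $p$-adic Simpson correspondence, and Cai--Liu \cite{CL25} extend that correspondence to singular spaces by simplicial methods. The contribution here is Theorem \ref{split}, which replaces lifting by the vanishing of Kummer classes, together with its use in Lemma \ref{blowup} and Theorem \ref{deg}.

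\medskip
Sections \ref{sec:eh} and \ref{sec:v} set up the topologies and the spectral sequence. Section \ref{sec:split} contains the splitting. Descent and finiteness are proved in Section \ref{sec:descent}, degeneracy in Section \ref{sec:deg}, and the two theorems in Section \ref{sec:end}.

Rigid spaces are regarded as adic spaces \cite{Hub96}, and big sites are bounded by a cardinal as in \cite{Sch17}. The letter $F$ stands for either $K$ or a field $K_0$, and $\Omega^j$ denotes continuous differential forms over the ground field. We use freely that proper direct images of coherent sheaves are coherent \cite{Kie67} and commute with extension of the ground field \cite[Appendix A.1]{Con06}, and that coherent sheaves have the same \'etale and analytic cohomology.

\section{\'Eh-topology}\label{sec:eh}

\subsection{Blowups}

Let $\Rig_F$ be the category of rigid spaces over $F$. A closed subspace $Z\subset T$ gives a cartesian \emph{blowup square}
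\begin{equation}\label{square}
\vcenter{\xymatrix{E\ar[r]\ar[d]&T'=\Bl_ZT\ar[d]\\ Z\ar[r]&T.}}
\end{equation}
The map $T'\to T$ is proper, is an isomorphism away from $Z$, and is universal among maps that make the ideal of $Z$ invertible. Its formation commutes with extension of the ground field. See \cite[Section 4.1]{Con06}. We call the blowup \emph{smooth} if $T$ and $Z$ are both smooth and $Z$ is nowhere dense. In that case $T'$ and $E$ are smooth too.

\begin{fact}[Resolution and principalization]\label{res}\leavevmode
\begin{enumerate}[(a)]
\item A reduced, quasi-compact, separated rigid space becomes smooth after finitely many blowups with smooth nowhere dense centres \cite[Theorems 1.2.1 and 5.2.2]{Tem12}.
\item A nonzero ideal on a connected smooth affinoid $Y$ becomes invertible after finitely many smooth blowups \cite[Theorem 1.10]{BM97}.\footnote{Alternatively, choose distinct nonzero generators $g_a$, and apply \cite[Theorem 1.1.3]{Tem18} on $\Spec\cO(Y)$ to make $\prod_ag_a\prod_{a<b}(g_a-g_b)$ locally a unit times a monomial. The $g_a$ are then locally totally ordered by divisibility, as in \cite[Lemma 4.7]{BM88}.}
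\end{enumerate}
\end{fact}

\subsection{Coverings and the Mayer--Vietoris property}

\begin{definition}[{\cite[Section 2.4]{Guo}}]
The \emph{$\eh$-topology} on $\Rig_F$ is generated by \'etale coverings, universal homeomorphisms, and the \emph{blowup coverings} $\{\Bl_ZT\to T,\ Z\to T\}$. We write $X_\eh$ for the localization of this site at $X$, and $\Omega^j_\eh$ for the sheaf associated with $T\mapsto\Gamma(T,\Omega^j_T)$.
\end{definition}

\begin{lemma}\label{locsm}
A quasi-compact separated rigid space $T$ has a covering by smooth spaces that is a finite composition of blowup coverings.
\end{lemma}

\begin{proof}
The nilradical is nilpotent, so the blowup along $T_\red$ is empty and $\{\emptyset,T_\red\}$ is a blowup covering. Now apply Fact \ref{res}(a) to $T_\red$, and take the last space together with all the centres.
\end{proof}

Thus every rigid space is covered by connected smooth affinoids. By the comparison lemma \cite[III.4.1]{SGA4}, the $\eh$-sheaf associated with a presheaf depends only on its restriction to these spaces.

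\begin{lemma}\label{MV}
For a bounded below complex $\cF$ of abelian $\eh$-sheaves, the functor $T\mapsto R\Gamma(T_\eh,\cF)$ takes blowup squares to homotopy cartesian squares.
\end{lemma}

\begin{proof}
Write $\Z[T]$ for the free abelian sheaf on $T$. It suffices to prove that
\[
0\to\Z[E]\to\Z[T']\oplus\Z[Z]\to\Z[T]\to0
\]
is exact. As $E\to T'$ and $Z\to T$ are monomorphisms, this says that $\Z[T']/\Z[E]\to\Z[T]/\Z[Z]$ is an isomorphism. It is surjective because $\{T',Z\}$ covers $T$.

For injectivity, evaluate the quotient presheaves on a connected smooth affinoid $Y$. The target is free on the maps $g:Y\to T$ that do not factor through $Z$, and the source is free on their lifts to $T'$. Two lifts of $g$ agree on the nonempty open set $g^{-1}(T\setminus Z)$. They are therefore equal, since $T'\to T$ is separated and $\cO(Y)$ is a domain.
\end{proof}

\section{$v$-topology and the spectral sequence}\label{sec:v}

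\subsection{Kummer classes}

For a rigid space $T$, let $T_v$ be the site of perfectoid spaces over $T$ with the $v$-topology \cite{Sch17}. Let $\hO$ be its structure sheaf and $\nu:T_v\to T_\et$ the projection. If $u$ is a unit on $T$, the compatible systems of $p$-power roots of $u$ form a $\Z_p(1)$-torsor on $T_v$. The image of its class in $\rH^1(T_v,\hO(1))$ is the \emph{Kummer class} $\kappa(u)$.

The next two results were proved on the pro-\'etale site, which gives the same complexes $R\nu_*\hO(j)$. Indeed, affinoid perfectoid objects form a basis of that site, and on them $\hO$ has the same sections and no higher cohomology in both topologies \cite[4.8, 4.10]{Sch13a}, \cite[8.7, 8.8]{Sch17}.

\begin{fact}[Scholze]\label{local}
Let $Y$ be smooth over $F$.
\begin{enumerate}[(a)]
\item We have $\nu_*\hO=\cO_Y$. There is an $\cO_Y$-linear isomorphism $h:\Omega^1_Y\to R^1\nu_*\hO(1)$ with $h(\dlog u)=\kappa(u)$ for all local units $u$.
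\item If $F=K$, the cup powers of $h$ are isomorphisms $\Omega^j_Y\to R^j\nu_*\hO(j)$.
\item If $F=K_0$, then $\nu_*\hO(1)=0$.
\end{enumerate}
\end{fact}

For $F=K$ this is \cite[Proposition 3.23, Lemma 3.24]{Sch13b}. For $F=K_0$ it is \cite[Corollary 6.19]{Sch13a}, where $h$ is, up to sign, the boundary map of Faltings's extension.\footnote{The formula for $h(\dlog u)$ over $K_0$ is checked as in the proof of \cite[Lemma 3.24]{Sch13b}: the rule $u^\flat\mapsto\log(u/[u^\flat])$ maps the torsor of roots of $u$ to the torsor of lifts of $\dlog u$, and is equivariant up to sign.} The forms $\dlog u$ generate $\Omega^1_Y$ locally, so $h$ is unique and functorial.

\begin{fact}[{Primitive comparison, \cite[Theorem 3.17]{Sch13b}}]\label{primitive}
For every proper rigid space $X$ over $K$, the natural map $\rH^m(X_\et,\Q_p)\otimes_{\Q_p}K\to\rH^m(X_v,\hO)$ is an isomorphism.
\end{fact}

\subsection{Construction of the spectral sequence}

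Let $T^\diamond$ be the sheaf on $\Spa(F)_v$ represented by $T$. A quasi-compact surjective map of rigid spaces induces a surjection of these sheaves \cite[Lemma 12.11]{Sch17}.

\begin{lemma}\label{generators}
\'Etale coverings and blowup coverings already generate the $\eh$-topology.
\end{lemma}

\begin{proof}
By Lemma \ref{locsm} and base change, it suffices to show that a universal homeomorphism $f:T\to Y$ onto a smooth affinoid has sections locally on $Y$. The map $f^\diamond$ is surjective. The diagonal of $f$ is a section of a homeomorphism, hence a surjective immersion. Since perfectoid spaces are reduced, $f^\diamond$ is also injective.

Take affinoid opens $U\subset T$ and $V\subset f(U)$. The inverse of $f^\diamond$ and Fact \ref{local}(a) give a map of $\cO(Y)$-algebras
\[
\cO(U)\to\hO(U^\diamond)\to\hO(V^\diamond)=\cO(V).
\]
This is a section of $f$ over $V$.
\end{proof}

The functor $T\mapsto T^\diamond$ preserves finite limits, and takes \'etale and blowup coverings to surjective families. So for $X\in\Rig_K$ it defines a morphism of topoi $\alpha$, and $\nu$ is the composite
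\[
\Sh(X_v)\xrightarrow{\ \alpha\ }\Sh(X_\eh)\xrightarrow{\ \pi\ }\Sh(X_\et).
\]
The sheaf $R^j\alpha_*\hO$ is associated with $T\mapsto\rH^j(T_v,\hO)$, hence also with $T\mapsto\Gamma(T,R^j\nu_*\hO)$. Restricting to smooth $T$ and applying Fact \ref{local}(b), we find $R^j\alpha_*\hO=\Omega^j_\eh(-j)$. The Leray spectral sequence of $\alpha$ therefore reads
\begin{equation}\label{ss}
E_2^{i,j}=\rH^i(X_\eh,\Omega^j_\eh)(-j)\Longrightarrow\rH^{i+j}(X_v,\hO).
\end{equation}

\section{Splitting on the fibres of a family}\label{sec:split}

\subsection{Diagrams and fibres}

A \emph{diagram} $T_\bullet$ of rigid spaces is a functor $a\mapsto T_a$ on a small category $I$. An \'etale sheaf on it is a family of sheaves $\cF_a$ on $T_{a,\et}$, with compatible maps $\phi^{-1}\cF_b\to\cF_a$ for the arrows $\phi:T_a\to T_b$. These sheaves form a ringed topos $T_{\bullet,\et}$, and $T_{\bullet,v}$ is defined likewise \cite[V$^{\mathrm{bis}}$]{SGA4}. Kernels, cokernels and tensor products are computed termwise. So are derived direct images, because restriction of abelian sheaves to $T_a$ has an exact left adjoint. In particular, an object $\cF$ of $D^+(T_{\bullet,\et})$ yields an object $a\mapsto R\Gamma(T_a,\cF_a)$ of the derived category of presheaves on $I$.

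Fix $K_0$, an integer $d\ge0$, the polydisc $B=\Spa K_0\langle t_1,\dots,t_d\rangle$, and a point $\eta\in B(K)$. For a rigid $K_0$-space $\cT$ over $B$, the fibre $\cT_\eta$ is the closed subspace of $\cT_K$ defined by the equations $t_k=\eta(t_k)$.

\begin{definition}
A rigid space $\cY$ over $B$ is \emph{transverse} if it is smooth over $K_0$ and the forms $\rd t_1,\dots,\rd t_d$ on $\cY_K$ are linearly independent at every point of $\cY_\eta$.
\end{definition}

In this case $\cY_\eta$ is smooth over $K$, by the Jacobian criterion. For $d=0$, transverse just means smooth, and $\cY_\eta=\cY_K$.

\subsection{The splitting theorem}

\begin{theorem}\label{split}
Let $\cY_\bullet$ be a diagram of transverse spaces over $B$, and let $Y_\bullet$ be the diagram of their fibres over $\eta$. There is an isomorphism
\[
\bigoplus_{j\ge0}\Omega^j_{Y_\bullet}(-j)[-j]\xrightarrow{\ \sim\ }R\nu_*\hO
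\]
in the derived category of $\cO$-modules on $Y_{\bullet,\et}$. For $d=0$ it is canonical; in particular, it is compatible with $\Aut(K/K_0)$ and with change of the index category.
\end{theorem}

\begin{proof}
\emph{Step 1: the total spaces.} By Fact \ref{local}(a) and (c), the complex $R\nu_*\hO(1)[1]$ on $\cY_{\bullet,\et}$ lies in degrees $\ge0$, and $h$ identifies its zeroth cohomology sheaf with $\Omega^1_{\cY_\bullet}$. Truncation gives a map
\[
\rho:\Omega^1_{\cY_\bullet}\longrightarrow R\nu_*\hO(1)[1],
\]
which induces an isomorphism $\rH^0(\cY_\bullet,\Omega^1)\cong\rH^1(\cY_{\bullet,v},\hO(1))$. For a unit $u$ on $B$, the torsor of roots of $u$ is defined on the whole diagram. Its class $\kappa(u)$ corresponds to $\dlog u$ under this isomorphism, since equality of sections of $\Omega^1$ can be checked termwise.

\emph{Step 2: the fibres.} Let $\iota:Y_\bullet\to\cY_\bullet$ be the projection. Pulling back $\rho$ and composing with the base change map, we get
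\[
\rho':\iota^*\Omega^1_{\cY_\bullet}\longrightarrow R\nu_*\hO(1)[1]
\]
on $Y_{\bullet,\et}$. The pullback need not be derived, as $\Omega^1_{\cY_\bullet}$ is flat. Consider the units $u_k=1+pt_k$ on $B$. Since $\dlog u_k$ is a unit multiple of $\rd t_k$, transversality gives an exact sequence
\[
0\longrightarrow\cO_{Y_\bullet}^{\oplus d}\xrightarrow{(\dlog u_k)_k}\iota^*\Omega^1_{\cY_\bullet}\longrightarrow\Omega^1_{Y_\bullet}\longrightarrow0.
\]
By Step 1, the restriction of $\rho'$ to the $k$-th copy of $\cO_{Y_\bullet}$ is
\[
\kappa(\iota^*u_k)\in\rH^1(Y_{\bullet,v},\hO(1))=\Hom\bigl(\cO_{Y_\bullet},R\nu_*\hO(1)[1]\bigr).
\]
But $\iota^*u_k$ is the constant $\eta(u_k)\in K^\times$. A compatible system of $p$-power roots of this constant in $K$ trivializes the torsor on all of $Y_\bullet$, so the class is zero. Hence $\rho'$ factors through a map
\[
\sigma:\Omega^1_{Y_\bullet}\longrightarrow R\nu_*\hO(1)[1].
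\]
On zeroth cohomology sheaves, $\sigma$ sends $\dlog(\iota^*u)$ to $\kappa(\iota^*u)$ for every local unit $u$ on a term of $\cY_\bullet$. Such forms generate $\Omega^1_{Y_\bullet}$, so $\sigma$ induces $h$.

\emph{Step 3: cup products.} Let $a_j:\Omega^j\to(\Omega^1)^{\otimes j}$ be the antisymmetrization
\[
\omega_1\wedge\dots\wedge\omega_j\longmapsto\frac1{j!}\sum_{\tau\in S_j}\operatorname{sgn}(\tau)\,\omega_{\tau(1)}\otimes\dots\otimes\omega_{\tau(j)}.
\]
Since $\Omega^1_{Y_\bullet}$ is flat, we can form the composite
\[
\Omega^j_{Y_\bullet}[-j]\xrightarrow{a_j}\bigl(\Omega^1_{Y_\bullet}[-1]\bigr)^{\otimes^Lj}\xrightarrow{\sigma[-1]^{\otimes j}}\bigl(R\nu_*\hO(1)\bigr)^{\otimes^Lj}\xrightarrow{\ \cup\ }R\nu_*\hO(j).
\]
For $j=0$ this is the unit map. The cup product is graded commutative, so on the $j$-th cohomology sheaves the composite is, up to sign, the $j$-th cup power of $h$. This is an isomorphism by Fact \ref{local}(b). Twisting by $-j$ and summing over $j$ proves the theorem.

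The only choice made was the factorization $\sigma$, and for $d=0$ we have $\sigma=\rho'$.
\end{proof}

\section{\'Eh-descent and finiteness}\label{sec:descent}

\subsection{\'Eh-descent}

\begin{lemma}\label{blowup}
The functor $Y\mapsto R\Gamma(Y,\Omega^j_Y)$ takes the square of a smooth blowup to a homotopy cartesian square.
\end{lemma}

\begin{proof}
In the notation of \eqref{square}, take the derived direct images on $T$ of the four sheaves $\Omega^j$. The total complex of the resulting square has coherent cohomology, and it suffices to show that it is acyclic. After extending scalars we may assume $F=K$, and by coherence we may work near a $K$-point of $Z$. By the inverse function theorem, we may then assume that $T$ is a closed unit polydisc and $Z$ is a coordinate subdisc. As $T$ is affinoid, we are reduced to the statement of the lemma for this one square.

This square is defined over $\Q_p$. By Theorem \ref{split} with $K_0=\Q_p$ and $d=0$, its image under $R\Gamma(-,\Omega^j)(-j)[-j]$ is a direct summand of its image under $R\Gamma((-)_v,\hO)$. The latter is homotopy cartesian by Lemma \ref{MV}, applied to $R\alpha_*\hO$.
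\end{proof}

\begin{theorem}\label{descent}
For every smooth rigid space $Y$ over $F$, the map $R\Gamma(Y_\et,\Omega^j_Y)\to R\Gamma(Y_\eh,\Omega^j_\eh)$ is an isomorphism.
\end{theorem}

\begin{proof}
Choose injective resolutions of $\Omega^j$ on the big \'etale site and of $\Omega^j_\eh$ on the big $\eh$-site, and let $C$ be the cone of the comparison map from the first to the second. It is a bounded below complex of injective \'etale sheaves, and $C(T)$ is the cone of the map in the statement for $T$. The $\eh$-sheafification of $C$ is acyclic, so every cohomology class of $C(T)$ vanishes on some $\eh$-covering of $T$.

Suppose that the theorem fails. Let $m$ be minimal such that the presheaf $P=\rH^m(C(-))$ is nonzero on some smooth space. Then $P(Y)=\rH^0(Y_\et,\mathcal H^m(C))$ for smooth $Y$, so $P$ is an \'etale sheaf on smooth spaces. Let $r$ be the least dimension of a smooth space on which $P$ is nonzero. Call $(Y,e)$ a \emph{counterexample} if $Y$ is smooth of dimension at most $r$ and $0\ne e\in P(Y)$. Then:
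\begin{enumerate}[(1)]
\item A counterexample pulls back to a counterexample on some member of any \'etale covering, by the sheaf property.
\item A counterexample pulls back to a counterexample along any smooth blowup $Y'=\Bl_ZY\to Y$. Indeed, Lemmas \ref{MV} and \ref{blowup} give an exact sequence
\[
\rH^{m-1}(C(E))\to P(Y)\to P(Y')\oplus P(Z).
\]
The first term vanishes by the choice of $m$, and $P(Z)$ vanishes by the choice of $r$.
\end{enumerate}

Call a sieve $R$ on a rigid space $T$ \emph{good} if, for every counterexample $(Y,e)$ and every map $Y\to T$, there is a map $Y'\to Y$ such that $(Y',e|_{Y'})$ is a counterexample and $Y'\to T$ belongs to $R$. Good sieves form a Grothendieck topology: stability under pullback is built into the definition, and local character follows by applying the definition twice.

\'Etale coverings generate good sieves by (1). Consider next a blowup covering $\{\Bl_ZT,Z\}$ of $T$ and a counterexample $(Y,e)$ over $T$. By (1) we may assume that $Y$ is a connected affinoid. If the ideal of $Z$ pulls back to zero, then $Y\to T$ factors through $Z$. Otherwise, Fact \ref{res}(b) and (2) give a counterexample on which this ideal is invertible, and its map to $T$ factors through $\Bl_ZT$. So blowup coverings generate good sieves as well.

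By Lemma \ref{generators}, every $\eh$-covering sieve is good. Taking $T=Y$, we see that a counterexample vanishes on no $\eh$-covering. This is a contradiction.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{finite}
Let $X$ be a proper rigid space of dimension at most $n$ over $F$. Then $\rH^i(X_\eh,\Omega^j_\eh)$ has finite dimension over $F$, and is zero if $i>n$ or $j>n$. If $F=K_0$, the natural map
\[
\rH^i(X_\eh,\Omega^j_\eh)\otimes_{K_0}K\longrightarrow\rH^i(X_{K,\eh},\Omega^j_\eh)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
The last map exists by Lemma \ref{generators}, since $T\mapsto T_K$ preserves finite limits, \'etale coverings and blowup coverings. For smooth $X$, Theorem \ref{descent} reduces all assertions to coherent cohomology. There they follow from Kiehl's theorem, its compatibility with extension of the ground field, and the bound $n$ on the cohomological dimension of $X$ \cite[Proposition 2.5.8]{dJvdP}.

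In general we use induction on $n$, starting with the empty space. Lemma \ref{MV} for the centre $X_\red$ allows us to assume that $X$ is reduced. By Fact \ref{res}(a), it then suffices to deduce the assertions for $X$ from those for a blowup $X'$ along a nowhere dense centre $Z$. Lemma \ref{MV} gives a long exact sequence
\[
\cdots\to\rH^{i-1}(E)\to\rH^i(X)\to\rH^i(X')\oplus\rH^i(Z)\to\rH^i(E)\to\cdots
\]
with coefficients in $\Omega^j_\eh$, compatible with base change. Both $Z$ and $E$ have dimension at most $n-1$, so the assertions follow from the induction hypothesis and the five lemma.
\end{proof}

\section{Degeneracy}\label{sec:deg}

\subsection{Generic fibres}

We keep the notation $B$ and $\eta$ of Section \ref{sec:split}, and abbreviate $K_0\langle t\rangle=K_0\langle t_1,\dots,t_d\rangle$. Call $\eta$ \emph{generic} if the homomorphism $\eta:K_0\langle t\rangle\to K$ is injective.

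\begin{fact}[{Conrad--Gabber, \cite[Corollary 13.16]{BMS}}]\label{CG}
Let $X$ be a proper rigid space over $K$. There are a subfield $K_0$, a proper map $\cX\to S$ of rigid spaces over $K_0$, and a point $s\in S(K)$ whose fibre is isomorphic to $X$. One can take $K_0\cong W(k)[1/p]$, where $k$ is the residue field of $K$.
\end{fact}

\begin{lemma}\label{spread}
Every proper rigid space $X$ over $K$ is an open and closed subspace of $\cX_\eta$, for some $K_0$, some proper map $\cX\to B$ to a polydisc over $K_0$, and some generic $\eta\in B(K)$.
\end{lemma}

\begin{proof}
In Fact \ref{CG} we may take $S=\Spa A$ to be affinoid. Replacing $A$ by $A/\ker(s)$, we may assume that $s:A\to K$ is injective. Choose a Noether normalization $K_0\langle t\rangle\subset A$, and let $\eta$ be the restriction of $s$. Then $\eta$ is generic and $\cX\to S\to B$ is proper. In characteristic zero, the algebra
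\[
A\otimes_{K_0\langle t\rangle}K=\Frac(A)\otimes_{\Frac K_0\langle t\rangle}K
\]
is a finite product of copies of $K$, one of which corresponds to $s$. So $\cX_\eta$ is a finite disjoint union of fibres of $\cX\to S$, and $X$ is one of them.
\end{proof}

\begin{lemma}\label{generic}
Let $\eta$ be generic. If $f:\cY\to B$ is proper and $\cY$ is smooth over $K_0$, then $\cY$ is transverse.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\cY$ be the zero locus of $\rd t_1\wedge\dots\wedge\rd t_d$. We must show that $\Sigma_\eta$ is empty.

We first show that $f(\Sigma)$ misses the Gauss point of $B$. The completed residue field $L$ at this point is the completion of $\Frac K_0\langle t\rangle$ for the Gauss norm. If the fibre of $\Sigma$ were nonempty, it would have a point over a finite extension $L'$ of $L$. This point is given by a continuous map of $K_0\langle t\rangle$-algebras $y:\cO(U)\to L'$, for an affinoid open $U\subset\cY$.

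The derivations $\partial_k=\partial/\partial t_k$ do not increase the Gauss norm on $K_0\langle t\rangle$, nor, by the quotient rule, on its fraction field. So they extend continuously to $L$. They extend further to the finite separable extension $L'$, and remain continuous, as one sees in an $L$-basis. The continuous derivations $\partial_k\circ y$ give linear forms on $\Omega^1(U)\otimes_{\cO(U)}L'$ that are dual to $\rd t_1,\dots,\rd t_d$. Hence the $\rd t_k$ are linearly independent at $y$, contradicting $y\in\Sigma$.

Since $f$ is closed, the coherent sheaf $f_*\cO_\Sigma$ vanishes on a nonempty open subset of $B$. It is therefore killed by some nonzero $g\in K_0\langle t\rangle$. On $\Sigma_\eta$, the function $g$ is both zero and equal to the nonzero constant $\eta(g)$. So $\Sigma_\eta$ is empty.
\end{proof}

\subsection{Passage to the limit}

Fix a proper map $\cX\to B$ and a generic point $\eta$, and put $X=\cX_\eta$. Let $I$ be the essentially small category of spaces that are proper over $\cX$ and smooth over $K_0$.

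\begin{lemma}\label{limit}
For every bounded below complex $\cF$ of abelian sheaves on $X_\eh$, we have
\[
R\Gamma(X_\eh,\cF)=R\varprojlim_{\cY\in I}R\Gamma(\cY_{\eta,\eh},\cF).
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the category of all spaces proper over $\cX$, with the topology generated by blowup coverings. The functor $\cT\mapsto\cT_\eta$ from $\mathcal P$ to $X_\eh$ preserves finite limits. It also preserves coverings, since the fibre of $\{\Bl_\cZ\cT,\cZ\}$ is refined by the blowup covering of $\cT_\eta$ along $\cZ_\eta$. By Lemma \ref{locsm}, every object of $\mathcal P$ is covered by objects of $I$. So $\Sh(\mathcal P)=\Sh(I)$ for the induced topology \cite[III.4.1]{SGA4}. We obtain a morphism of topoi
\[
q:\Sh(X_\eh)\longrightarrow\Sh(\mathcal P)=\Sh(I)\longrightarrow\PSh(I),\qquad(q_*\cF)(\cY)=\cF(\cY_\eta).
\]
The global sections functor of $\PSh(I)$ is $\varprojlim_I$. Hence the lemma is the Leray isomorphism for $q$.
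\end{proof}

\begin{theorem}\label{deg}
For $X=\cX_\eta$ as above, there is a $K$-linear isomorphism
\[
R\Gamma(X_v,\hO)\cong\bigoplus_{j\ge0}R\Gamma(X_\eh,\Omega^j_\eh)(-j)[-j].
\]
If $d=0$, it is $\Aut(K/K_0)$-equivariant and functorial in $\cX$.
\end{theorem}

\begin{proof}
By Lemma \ref{generic}, the objects of $I$ form a diagram of transverse spaces. Therefore
\begin{align*}
R\Gamma(X_v,\hO)
&\cong R\varprojlim_{\cY\in I}R\Gamma(\cY_{\eta,v},\hO)&&\text{(Lemma \ref{limit} for $R\alpha_*\hO$)}\\
&\cong\bigoplus_jR\varprojlim_{\cY\in I}R\Gamma(\cY_{\eta,\et},\Omega^j)(-j)[-j]&&\text{(Theorem \ref{split})}\\
&\cong\bigoplus_jR\varprojlim_{\cY\in I}R\Gamma(\cY_{\eta,\eh},\Omega^j_\eh)(-j)[-j]&&\text{(Theorem \ref{descent})}\\
&\cong\bigoplus_jR\Gamma(X_\eh,\Omega^j_\eh)(-j)[-j]&&\text{(Lemma \ref{limit} for $\Omega^j_\eh$).}
\end{align*}
The sum commutes with the derived functors because its $j$-th term lies in degrees $\ge j$.

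If $d=0$, all four isomorphisms are canonical, and so they are equivariant. A map $\cX\to\cX'$ of proper $K_0$-spaces is proper. It thus induces a functor $I\to I'$, along which the diagram for $\cX'$ restricts to the diagram for $\cX$. This gives functoriality.
\end{proof}

\section{Hodge--Tate decomposition}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Take the spectral sequence \eqref{ss}, and identify its abutment by Fact \ref{primitive}. The construction is functorial in $X$ and compatible with continuous automorphisms of $K$, which gives the equivariance. Part (i) is Proposition \ref{finite}.

The spectral sequence of a finite disjoint union is the direct sum of those of its parts. To prove (ii), we may therefore assume by Lemma \ref{spread} that $X=\cX_\eta$ with $\eta$ generic. Theorem \ref{deg} then gives
\[
\dim_K\rH^m(X_v,\hO)=\sum_{i+j=m}\dim_KE_2^{i,j}
\]
for every $m$. These numbers are finite by (i), so all differentials vanish.

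For (iii), recall that \eqref{smoothss} is the Leray spectral sequence of $\nu$. The factorization $\nu=\pi\circ\alpha$ gives a morphism from it to \eqref{ss}. This morphism is the identity on the abutment, and on $E_2$ it is the twist of the natural map $\rH^i(X,\Omega^j_X)\to\rH^i(X_\eh,\Omega^j_\eh)$. It is an isomorphism by Theorem \ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Theorem \ref{deg} with $d=0$ and $\cX=X_0$, and take cohomology in degree $m$. Fact \ref{primitive} identifies the left side, and the base change isomorphism of Proposition \ref{finite} identifies the right side. Both identifications are equivariant and functorial.
\end{proof}

\end{document}
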